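# Conjunctive-Goal Strategy Logic Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability for Strategy Logic is 2EXPTIME-complete when each block of strategy quantifiers governs a single temporal goal, and undecidable when it may govern any Boolean combination of goals. In this paper, we settle the intermediate cases of conjunctions and disjunctions. Using prunings of computation trees and tree automata, we show that satisfiability for *conjunctive-goal Strategy Logic*, in positive normal form and with unrestricted nesting, is 2EXPTIME-complete, and that every satisfiable formula has a finite model. By a reduction from the tiling problem, we show that every nonconstant monotone connective other than conjunction leads to undecidability. We close by observing that, under the standard semantics, model checking for the conjunctive-goal fragment is not elementary.

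## 1. Introduction

An *open system* is one whose runs are shaped by an environment that it does not control. *Module checking* [KVW01] verifies such a system by identifying each environment with a *pruning* of the computation tree. Ferrante, Murano, and Parente [FMP08] developed this idea for μ-calculi with nominals and graded modalities. They write all prunings as labelings of one fixed tree, with $\bot$ on the removed nodes. One automaton recognizes the legal labelings, a second handles the specification, and their product is tested for emptiness. Auxiliary labels, called *promises*, record which obligations are passed to which successor.

Logics for strategic reasoning move the quantification over environments into the specification. In ATL\* [AHK02], a coalition of agents is asked to enforce a temporal property. In *Strategy Logic* (SL, for short) [CHP10, MMPV14], strategies are the values of variables. A *goal* assigns a variable to each agent and states a linear-time property of the resulting play. For example, consider a printer shared by two users and run by a scheduler. The formula
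$$\exists y\,\exists y_1\exists y_2\,\forall x\,\big((y,y_1,x)\,\mathsf{GF}\,\mathit{served}_1\ \wedge\ (y,x,y_2)\,\mathsf{GF}\,\mathit{served}_2\big)$$
asks for one scheduling policy under which each user has a way of being served infinitely often, whatever the other does. The two goals describe different plays, but they share the policy $y$.

The *satisfiability problem* asks whether some system meets a given specification. It is 2EXPTIME-complete for ATL\* [Sch08] and for the *one-goal* fragment SL[1G], and undecidable for the *Boolean-goal* fragment SL[BG] [MMPV17]. Decidability returns if the games are turn-based or the number of actions is bounded in advance [LM15]. Between the two fragments lie the *conjunctive-goal* and *disjunctive-goal* fragments SL[CG] and SL[DG] [MMS13]. The former contains the formula above and can state the existence of a Nash equilibrium. Acar, Benerecetti, and Mogavero [ABM19] proved that satisfiability is PSPACE-complete for the *flat* part of SL[CG], where no quantifier occurs under a temporal operator. The flat part does not contain CTL. To the best of our knowledge, decidability for the whole of SL[CG] has remained open.

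In this paper, we show that satisfiability for SL[CG] in positive normal form is 2EXPTIME-complete, and that finite models suffice. The result also allows *named strategies*, in the spirit of [WHW07], which may be used at any temporal depth.

The main obstacle is that a witness for an existential quantifier may have to inspect the future choices of a universally quantified strategy. Such witnesses cannot be built step by step. We show that a true formula nevertheless has a pruning that governs the plays on which *all its goals stay together*. Whether goals can be forced to stay together is a unification problem, as in the first-order setting of Bova and Mogavero [BM17] and in [ABM19]. As in [Sch08, MMPV17], obligations raised at different times receive separate witnesses. This leaves finitely many possible promises, and the two-automata scheme of [FMP08] applies.

We then show that the result cannot be extended to other connectives. In particular, SL[DG] is undecidable, and so is the closure of SL[CG] under negation. For disjunction, this is a strategic counterpart of the undecidability of disjunctive-binding first-order logic [MP15].

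Section 2 fixes notation and recalls the results we use. Section 3 constructs the prunings, and Section 4 defines the trees read by the automata. Section 5 contains the decision procedure and Section 6 the undecidability result. Section 7 gives a note on model checking.

## 2. Preliminaries

### 2.1. Concurrent Game Structures.

Fix agents $1,\dots,m$ and a finite set $AP$ of atomic propositions. A *game structure* is a tuple $\langle Ac,W,w_0,\tau,L\rangle$. Here $Ac$ and $W$ are nonempty countable sets of *actions* and *states*, $w_0$ is the initial state, $\tau:W\times Ac^m\to W$ is the transition function, and $L:W\to2^{AP}$ is the labeling. Elements of $Ac^m$ are *decisions*. The structure is *finite* if both $Ac$ and $W$ are finite.

A *history of length $t$* is a word $h=w_0w_1\cdots w_t$ of states. For an infinite word $\pi$, we write $\pi_{\le t}$ for its history of length $t$. A *strategy* maps histories to actions.

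We use *variables* and finitely many *names*, both denoting strategies. A *model* is a game structure together with a strategy for each name. An *assignment* $\chi$ extends this interpretation to variables. A *binding* $\flat$ is an $m$-tuple of variables and names, possibly with repetitions. The infinite word $\mathit{play}(h,\chi,\flat)$ starts with $h$ and continues with each agent $a$ following $\chi(\flat_a)$.

### 2.2. Conjunctive-Goal Strategy Logic.

State formulas $\varphi$, goals $g$, and path formulas $\psi$ of SL[CG] are given by
$$\begin{aligned}
\varphi&::=\mathbf{true}\mid\mathbf{false}\mid p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\wp(g_1\wedge\dots\wedge g_n),\\
g&::=\flat\,\psi,\\
\psi&::=\varphi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi .
\end{aligned}$$
The quantifier prefix $\wp$ binds all variables in the bindings of $g_1,\dots,g_n$. We call $\wp(g_1\wedge\dots\wedge g_n)$ a *block*.

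State formulas are evaluated at histories. A proposition refers to the last state, and quantifiers range over strategies. The goal $\flat\psi$ holds at a history $h$ of length $t$ under $\chi$ if $\psi$ holds at position $t$ of $\pi=\mathit{play}(h,\chi,\flat)$. Temporal operators are read as in LTL, and a state formula holds at position $r$ of $\pi$ if it holds at $\pi_{\le r}$. This is the standard semantics of [MMPV14], with the history kept in place of translating the strategies. A formula is *satisfiable* if it holds at $w_0$ in some model.

The negation of a one-goal block is again a one-goal block, so SL[CG] contains all of SL[1G]. The fragment SL[DG] is obtained by using disjunctions of goals inside blocks.

Until the end of Section 5 we fix a formula $\varphi$, and we regard different occurrences of blocks and goals as distinct. By renaming variables and inserting unused ones, we assume that all blocks have the prefix
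$$\forall x_1\exists y_1\cdots\forall x_k\exists y_k,\qquad 1\le k\le|\varphi| .$$
A *label* is a set of propositions and blocks of $\varphi$, and $\Sigma$ is the set of labels. Taking outermost blocks as atoms, we also read each path formula as an LTL formula over $\Sigma$, and $\varphi$ as a Boolean formula. Blocks occur only positively in these formulas.

### 2.3. Automata and Unification.

We rely on three classical results.

**Proposition 1** ([Zie98]). *In a parity game with finitely many priorities, on an arena of any cardinality, from each position one of the players has a positional winning strategy.*

**Proposition 2** ([VW94, Pit07, Tho97]). *An LTL formula $\psi$ can be translated into a nondeterministic Büchi word automaton with $2^{O(|\psi|)}$ states. A Büchi word automaton with $n$ states can be translated into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities.*

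*Emptiness of a deterministic parity tree automaton with $n$ states, $c$ priorities, $a$ letters, and $e$ directions is decidable in time $(nae)^{O(c)}$. If its language is nonempty, it contains a regular tree, that is, a tree with finitely many distinct subtrees.*

**Proposition 3** ([MM82]). *Unifiability of a finite system of term equations can be decided, and a most general unifier computed, in exponential time.*

*A system that is not unifiable can be rewritten into one containing a clash $f(\bar s)=f'(\bar s')$ with $f\ne f'$, or an equation $z=s$ in which the variable $z$ is a proper subterm of $s$. Each rewriting step either preserves the solutions in every algebra, or decomposes an equation $f(\bar s)=f(\bar s')$ into $\bar s=\bar s'$.*

## 3. Prunings for Conjunctive Goals

Witnesses for a block are *behavioral* if the action of $y_j$ at $h$ depends only on the actions of $x_1,\dots,x_j$ at the prefixes of $h$. True one-goal blocks have such witnesses [MMPV14]. With several goals this may fail; see [GBM18] for a study of these dependences.

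**Example 1.** Take three agents with actions $0$ and $1$. If the first two agents play $(0,1)$ at $w_0$, the game moves to a state $w$. There the third agent chooses between a state satisfying only $p$ and one satisfying only $q$. If they play $(1,0)$, the game moves to a sink satisfying both $p$ and $q$. Otherwise it moves to a sink satisfying neither. The block
$$\forall x\,\exists y\,\exists y'\,\big((y,y',x)\,\mathsf{XX}p\ \wedge\ (y',y,x)\,\mathsf{XX}q\big)$$
holds at $w_0$. However, exactly one goal has to be sent to $w$, and the right one depends on the future action $x(w_0w)$.

We therefore look for something weaker than behavioral witnesses. Fix a model. A *dated goal* is a pair $(\flat\psi,b)$ with $b\in\mathbb N$. An infinite word *satisfies* it if $\psi$ holds at position $b$. It holds at $(h,\chi)$, for $h$ of length at least $b$, if $\mathit{play}(h,\chi,\flat)$ satisfies it.

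A *conjunctive formula* is built from dated goals by $\wedge$, $\forall$, and $\exists$, with bound variables renamed apart. Its truth at $(h,\chi)$ depends on the strategy assigned to a variable only through its values at $h$ and at the extensions of $h$.

A *Skolem family* for a conjunctive formula $\theta$ gives an action to each existential variable, as a function of the actions of the universal variables in whose scope it is quantified. Fix $h$ and $\chi$, and give each name or free variable $z$ the action $\chi(z)(h)$. A Skolem family and a choice of actions for the universal variables then produce a decision for every goal of $\theta$, and hence a successor of the last state of $h$.

We say that $\theta$ *steers* $(h,\chi)$ *into* $Z\subseteq W$ if there is a Skolem family with the following property: for every choice of universal actions under which all goals produce the same successor, this successor belongs to $Z$. The following facts are immediate.

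- **(S1)** Steering is preserved when $Z$ is enlarged, and it always holds for $Z=W$.
- **(S2)** If $\theta_1$ and $\theta_2$ steer $(h,\chi)$ into $Z_1$ and $Z_2$, then $\theta_1\wedge\theta_2$ steers it into $Z_1\cap Z_2$.
- **(S3)** If $\theta$ steers $(h,\chi[y\mapsto\sigma])$ into $Z$ for some $\sigma$, then $\exists y\,\theta$ steers $(h,\chi)$ into $Z$.
- **(S4)** Whether $\theta$ steers $(h,\chi[x\mapsto\sigma])$ into $Z$ depends on $\sigma$ only through $\sigma(h)$. If it does so for every value of $\sigma(h)$, then $\forall x\,\theta$ steers $(h,\chi)$ into $Z$.

A *pruning rooted at $h_0$* is a set $S$ of extensions of $h_0$ that contains $h_0$ and is closed under prefixes down to $h_0$. We put $S(h)=\{w\mid hw\in S\}$, which may be empty.

**Lemma 1.** *Let $\theta$ be a conjunctive formula without free variables that holds at $h_0$. Then there is a pruning $S$ rooted at $h_0$ such that*

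- **(P1)** *$\theta$ holds at every $h\in S$;*
- **(P2)** *$\theta$ steers every $h\in S$ into $S(h)$;*
- **(P3)** *every infinite branch of $S$ satisfies all dated goals of $\theta$.*

*Proof.* Fix an arbitrary set $N$ of histories. We prove the following by induction on $\theta$, now allowing free variables. If $\theta$ holds at $(h_0,\chi)$, then some pruning $S$ rooted at $h_0$ satisfies (P3) and these two conditions:

- (a) if $h\in S\cap N$, then $S(h)=\emptyset$ and $\theta$ holds at $(h,\chi)$;
- (b) if $h\in S\setminus N$, then $\theta$ steers $(h,\chi)$ into $S(h)$.

The lemma follows by taking for $N$ the histories at which the given formula fails, since (a) then gives $S\cap N=\emptyset$.

For a dated goal, take the prefixes of its play from $h_0$ up to the first one in $N$, if there is one. For a conjunction, intersect the two prunings and use (S2). For $\exists y\,\theta'$, take the pruning obtained for a witness and use (S3).

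Let $\theta=\forall x\,\theta'$, and consider the following game from $h_0$. At a history $h\notin N$, Eve chooses a set $Z$ into which $\theta$ steers $(h,\chi)$. Adam then chooses $w\in Z$, losing if there is none, and the play continues at $hw$. At a history $h\in N$ the play stops, and Eve wins iff $\theta$ holds at $(h,\chi)$. She wins an infinite play iff it satisfies all dated goals of $\theta$.

The last condition is recognized by a deterministic parity automaton that reads the sets of propositions and blocks true at the successive histories. Its state is a function of the history. We thus have a parity game with positions $h$ and $(h,Z)$, and Proposition 1 applies. If Eve has a positional winning strategy, the histories consistent with it form the required pruning.

Suppose that Adam has a positional winning strategy, and let $R$ be the pruning formed by the histories consistent with it. We define a strategy $\sigma$ for $x$.

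- Let $h\in R\setminus N$. The set $W\setminus R(h)$ is not a legal move for Eve, because Adam answers every legal move with one of its elements that lies in $R(h)$. By (S4), we can choose $\sigma(h)$ so that $\theta'$ does not steer $(h,\chi[x\mapsto\sigma])$ into $W\setminus R(h)$.
- Let $h\in R\cap N$. Then $\theta$ fails at $(h,\chi)$. On $h$ and its extensions, let $\sigma$ agree with a strategy for $x$ that makes $\theta'$ fail at $h$.

These requirements concern disjoint sets of histories, since the elements of $R\cap N$ are leaves of $R$. Elsewhere $\sigma$ is arbitrary.

The formula $\theta'$ holds at $(h_0,\chi[x\mapsto\sigma])$, so the induction hypothesis gives a pruning $S'$. By (a) and the second requirement, $R\cap S'$ does not meet $N$. By (b), (S1), and the first requirement, every element of $R\cap S'$ has a child in $R\cap S'$. As $h_0\in R\cap S'$, the two prunings have a common infinite branch. It satisfies all dated goals by (P3), yet it is consistent with Adam's winning strategy. This is a contradiction. ∎

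We call a set as in Lemma 1 a *pruning for $\theta$*.

## 4. Certificates

In this section, we describe by finite data how pending goals are passed from one step to the next.

The *depth* $dp(g)$ of a goal is the largest $j$ such that $y_j$ occurs in its binding, and is $0$ if there is none. Goals of positive depth are *active*, and the others are *passive*. An *item* is a pair $(g,\mathit{old})$ or $(g,\mathit{new})$, where $g$ is an active goal of $\varphi$. It inherits the binding and the depth of $g$.

A *shape* is a set of items with equivalence relations ${\sim_1}\supseteq\dots\supseteq{\sim_k}$, such that distinct $\sim_j$-equivalent items both have depth at least $j$. Intuitively, $i\sim_j i'$ means that $i$ and $i'$ still share the first $j$ pairs of quantifiers. The $\sim_1$-classes are called *clusters*.

We use terms over the finite signature that has the names as constants and a $j$-ary symbol $f_{j,D}$ for each $1\le j\le k$ and each set $D$ of items. In a given shape, the *pattern* $P_i(x_1,\dots,x_k)$ of an item $i$ is obtained from its binding by replacing each $y_j$ with $f_{j,D}(x_1,\dots,x_j)$, where $D$ is the $\sim_j$-class of $i$. The pattern of a passive goal is its binding.

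A *move* is an $m$-tuple $u$ of terms. It *matches* a pattern $P$ if $u=P(\beta_1,\dots,\beta_k)$ for some terms $\beta_1,\dots,\beta_k$. For every matched item $i$ we fix such terms $\beta^i_1,\dots,\beta^i_k$. The first $dp(i)$ of them are determined by $u$, since they are the arguments of one of its components.

The *outcome* of $u$ in a shape is the pair $(\rho',U)$ defined as follows. The set $U$ consists of the matched passive goals. The shape $\rho'$ consists of the matched items, and for distinct $i$ and $i'$ we put
$$i\sim'_j i'\quad\text{iff}\quad i\sim_j i'\ \text{ and }\ \beta^i_l=\beta^{i'}_l\text{ for all }l\le j .$$

Outcomes will play the role of promises. Let $\Delta$ be the set of all pairs $(\rho,U)$ in which $U$ is a set of passive goals and $\rho$ is a shape with at most one item per goal. Both $\Delta$ and $\Sigma$ have size $2^{\mathrm{poly}(|\varphi|)}$.

For $o=(\rho,U)\in\Delta$ and $\ell\in\Sigma$, we obtain the shape $o\oplus\ell$ by retagging all items of $\rho$ as old and adding $(g,\mathit{new})$ for each active goal $g$ of a block in $\ell$. Two distinct new items are $\sim_j$-equivalent iff they come from the same block and both have depth at least $j$. No new item is equivalent to an old one.

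In $o\oplus\ell$, the patterns of $(g,\mathit{old})$ and $(g,\mathit{new})$ have different head symbols in some component. No move matches both, and so *every outcome in $o\oplus\ell$ belongs to $\Delta$ again*.

Consider a labeled tree $V:\Delta^*\to\Sigma\cup\{\bot\}$. For a node $v$, let $o(v)$ be its last letter, with $o(\varepsilon)=(\emptyset,\emptyset)$. If $V(v)\neq\bot$, put $\rho(v)=o(v)\oplus V(v)$.

On a branch $o_1o_2\cdots$, a passive goal *survives from $b$* if it occurs in $o_t$ for all $t>b$. An active goal $g$ survives from $b$ if $(g,\mathit{new})$ occurs in $o_{b+1}$ and $(g,\mathit{old})$ occurs in $o_t$ for all $t>b+1$. The tree $V$ is a *certificate* for $\varphi$ if the following hold:

- **(C1)** $V(\varepsilon)$ is a label satisfying $\varphi$.
- **(C2)** $V(v\cdot o)\ne\bot$ iff $V(v)\ne\bot$ and $o$ is the outcome of some move in $\rho(v)$.
- **(C3)** Let $\ell_0\ell_1\cdots$ be the labels of a branch that avoids $\bot$. If a goal $\flat\psi$ of a block in $\ell_b$ survives from $b$, then $\ell_b\ell_{b+1}\cdots$ satisfies $\psi$.

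Although there are infinitely many moves, (C2) is effective.

**Lemma 2.** *Whether $o\in\Delta$ is the outcome of some move in a given shape can be decided in exponential time.*

*Proof.* Take an $m$-tuple $\bar z$ of variables. For each item and passive goal of $o$, write the equations $\bar z=P(\bar\xi)$, where $P$ is its pattern and $\bar\xi$ is fresh. Reject if some item of $o$ is absent from the shape. For items that are $j$-equivalent in $o$, equate their first $j$ fresh variables.

If a move $u$ has outcome $o$, this system is unifiable, and $u$ is an instance of the image $u^*$ of $\bar z$ under a most general unifier. All matches and equivalences of $o$ hold for $u^*$ by construction. Any further one would be inherited by $u$. It therefore suffices to test whether $u^*$ exists and has outcome $o$. ∎

## 5. Deciding Conjunctive-Goal Satisfiability

In this section, we show that $\varphi$ is satisfiable iff it has a certificate, and we recognize certificates by a tree automaton. We begin by extracting a certificate from a model.

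Suppose that the items of a shape carry dates, and let $\sim_{k+1}$ be equality. Let $\theta_{k+1}(\{i\})$ be the dated goal of $i$. For a $\sim_j$-class $D$ with $j\le k$, put
$$\theta_j(D)=\forall x_j\exists y_j\bigwedge\{\theta_{j+1}(E)\mid E\subseteq D\text{ is a }\sim_{j+1}\text{-class}\}.$$
The *formula of a cluster* $C$ is $\theta_1(C)$. It has no free variables.

If we delete items and refine the equivalences, the formula of each resulting class is implied by the formula of the original class of the same level that contains it. This follows by downward induction on $j$, and we refer to it as *weakening*. By the same argument, a block that holds at a history of length $t$ implies the formula of the cluster of its new items, dated $t$.

**Lemma 3.** *If $\varphi$ is satisfiable, then it has a certificate.*

*Proof.* Fix a model of $\varphi$. We define $V$ from the root down, placing $\bot$ as (C2) requires. With every other node $v$, of length $t$, we associate:

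- a history $h_v$ of length $t$;
- a date for each item of $o(v)$;
- for each cluster of $o(v)$, a pruning for its formula that contains $h_v$.

The label $V(v)$ is the set of propositions and blocks true at $h_v$. We start with $h_\varepsilon=w_0$, which gives (C1).

Let $v$ have length $t$, write $h=h_v$, and give the date $t$ to the new items of $\rho(v)$. The formula of every cluster of $\rho(v)$ holds at $h$. For old clusters this is (P1), and for new ones it follows from the truth of their blocks.

Let $o=(\rho',U)$ be an outcome in $\rho(v)$, and choose a move $u$ with this outcome. By weakening, the formula of each cluster $C$ of $\rho'$ holds at $h$. If $C$ is an old cluster of $\rho(v)$ with unchanged equivalences, let $S_C$ be its current pruning. Otherwise, let $S_C$ be a pruning rooted at $h$ given by Lemma 1.

In both cases, (P2) gives a Skolem family that steers $h$ into $S_C(h)$. Together, these families provide a function $F_{j,D'}:Ac^j\to Ac$ for each $\sim'_j$-class $D'$ of $\rho'$.

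We now evaluate terms as actions, by induction on terms. For a name $c$, let $ev(c)$ be the action of its strategy at $h$. If $i$ is a matched item and $j\le dp(i)$, put
$$ev\big(f_{j,D}(\beta^i_1,\dots,\beta^i_j)\big)=F_{j,D'}\big(ev(\beta^i_1),\dots,ev(\beta^i_j)\big),$$
where $D$ and $D'$ are the classes of $i$ for $\sim_j$ and $\sim'_j$. Two items that give the same term on the left are $\sim'_j$-equivalent, so this is unambiguous. All other terms receive an arbitrary action. Let $w$ be the successor of the last state of $h$ under the decision $ev(u)$, and put $h_{v\cdot o}=hw$.

We must check that $hw\in S_C$ for each cluster $C$ of $\rho'$. In the formula of $C$, give the universal variable of a $\sim'_j$-class $D'$ the action $ev(\beta^i_j)$, for $i\in D'$. This does not depend on the choice of $i$. By the displayed equation, every goal of $C$ then produces the decision $ev(u)$. All of them produce the successor $w$, and hence $w\in S_C(h)$. This completes the construction.

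It remains to verify (C3). Take a branch that avoids $\bot$, let $\pi$ be the limit of its histories, and let $g=\flat\psi$ be a goal of a block in $\ell_b$ that survives from $b$.

Suppose that $g$ is active. The cluster containing it can only lose items or have its equivalences refined, so it changes finitely often. From then on its pruning is kept, and $\pi$ is a branch of that pruning. By (P3), $\psi$ holds at position $b$ of $\pi$.

Suppose that $g$ is passive. Since its block holds at $\pi_{\le b}$, the goal holds there for all strategies $x_1,\dots,x_k$. For each $t\ge b$, the move chosen at step $t$ has the form $\flat(\beta_1,\dots,\beta_k)$. Put $x_j(\pi_{\le t})=ev(\beta_j)$, using the evaluation of that step. The resulting play is $\pi$, so again $\psi$ holds at position $b$.

As the labels record exactly what is true along $\pi$, condition (C3) follows. ∎

For the converse, terms would be natural actions, but there are infinitely many of them. The next lemma gives a finite substitute. It is a form of the finite quasi-Herbrand structures of [BM17], and we include a proof of the version we need.

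**Lemma 4.** *Let $\mathcal E$ be a finite family of finite systems of term equations over a finite nonempty signature. There is a finite nonempty algebra such that every system in $\mathcal E$ that has a solution in it is unifiable.*

*Proof.* A solution in a direct product projects to a solution in each factor. It therefore suffices to find, for one system that is not unifiable, a finite algebra in which it has no solution. We go backwards along the rewriting of Proposition 3.

Given a finite algebra $A$, let $A^+$ consist of the formal expressions $f\langle a_1,\dots,a_r\rangle$, with $f$ an $r$-ary symbol and $a_1,\dots,a_r\in A$. Put
$$e(f\langle\bar a\rangle)=f^A(\bar a),\qquad f^{A^+}(b_1,\dots,b_r)=f\langle e(b_1),\dots,e(b_r)\rangle .$$
Then $e:A^+\to A$ is a homomorphism. It maps a solution in $A^+$ of a system containing $f(\bar s)=f(\bar s')$ to a solution in $A$ of the decomposed system. This handles decomposition steps. Moreover, a clash has no solution in $A^+$, whatever $A$ is.

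Finally, consider $z=s$ with $z$ a proper subterm of $s$. Let a path from the root of $s$ to $z$ pass through the symbols $f_1,\dots,f_n$, entering argument $i_r$ of $f_r$. Take the universe $\{0,1\}^n$, and define bit $r$ of $f(\bar a)$ as follows:

- it is $0$ if $f\neq f_r$;
- it is bit $r+1$ of $a_{i_r}$ if $f=f_r$ and $r<n$;
- it is the complement of bit $1$ of $a_{i_n}$ if $f=f_r$ and $r=n$.

The first bits of $s$ and $z$ then differ under every valuation. ∎

**Lemma 5.** *If $\varphi$ has a regular certificate, then it has a finite model.*

*Proof.* We first choose the actions. For a shape $\rho$ and an $m$-tuple $\bar z$ of variables, consider the following groups of equations, each with its own fresh variables:

1. $\bar z=P(\bar\xi)$, where $P$ is the pattern of an item of $\rho$ or of a passive goal;
2. $\bar z=P_i(\bar\xi)$, $\bar z=P_{i'}(\bar\xi')$, and $\xi_l=\xi'_l$ for all $l\le j$, where $i\ne i'$ and $i\sim_j i'$.

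Let $\mathcal E$ consist of all unions of such groups, for each shape. Let $Ac$ be the algebra given by Lemma 4. A decision $d$ *fits* a pattern $P$ *with* $\alpha\in Ac^k$ if $d=P(\alpha)$ in this algebra.

Given $\rho$ and $d$, collect all groups that have a solution with $\bar z=d$. Their union has a solution, and so it has a unifier. Let $\mathit{out}(\rho,d)$ be the outcome in $\rho$ of the image of $\bar z$. It has two properties:

- (i) It contains every item of $\rho$ and every passive goal whose pattern $d$ fits.
- (ii) If $i\sim_j i'$ and $d$ fits $P_i$ and $P_{i'}$ with tuples that agree in their first $j$ entries, then $i\sim'_j i'$ in the outcome.

Property (ii) uses the uniqueness of the terms $\beta^i_l$ for $l\le dp(i)$.

Let $V$ be a regular certificate. The states of the model are the triples $(V_v,o(v),d)$, where $V(v)\ne\bot$, $V_v$ is the subtree at $v$, and $d$ is a decision. There are finitely many of them, and each determines $V(v)$ and $\rho(v)$. Such a state is labeled $V(v)\cap AP$. On the decision $d'$ it moves to
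$$(V_{v\cdot o},\,o,\,d'),\qquad\text{where } o=\mathit{out}(\rho(v),d') ,$$
which is a state by (C2). The initial state is any triple with $v=\varepsilon$. A name denotes the strategy that always plays its value in the algebra. Every path from the initial state follows a branch of $V$ that avoids $\bot$, and its states record the decisions taken.

We claim that if $h$ is a finite path from the initial state, then every block in the certificate label of its last state holds at $h$. By (C1), this proves the lemma. We argue by induction on the nesting of blocks.

Fix such a block and path, let $b$ be the length of $h$, and let strategies $x_1,\dots,x_k$ be given. For an active goal $g$ of the block, write $g[b]=(g,\mathit{new})$, and $g[r]=(g,\mathit{old})$ for $r>b$.

Consider a path $h'$ of length $t$ that extends $h$. Let $\rho_r$ be the shape determined by its $r$-th state, and $d_r$ the decision taken there. We say that $g$ *$j$-follows* $h'$ if $dp(g)\ge j$ and, for all $b\le r<t$,

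- $g[r]$ is an item of $\rho_r$, and
- $d_r$ fits its pattern with a tuple starting with $x_1(h'_{\le r}),\dots,x_j(h'_{\le r})$.

For the goals $g$ that $j$-follow $h'$, the items $g[t]$ all belong to one $\sim_j$-class $D$ of $\rho_t$. For $t=b$ this holds by the definition of $\oplus$, and it is preserved by (i) and (ii). If there is such a goal, put
$$y_j(h')=f_{j,D}\big(x_1(h'),\dots,x_j(h')\big).$$
On all other histories, let $y_j$ play a fixed action. The strategy $y_j$ depends only on $x_1,\dots,x_j$, as the quantifier prefix requires.

Now let $g=\flat\psi$ be a goal of the block, and let $\pi$ be its play from $h$. If $g$ is passive, every decision of $\pi$ from time $b$ on fits its pattern, and $g$ survives from $b$ by (i).

If $g$ is active, we show by induction on $t\ge b$ that it $j$-follows $\pi_{\le t}$ for all $j\le dp(g)$. The case $t=b$ is trivial. If the assertion holds for $t$, then by the definition of the $y_j$ the decision at time $t$ is
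$$P_{g[t]}\big(x_1(\pi_{\le t}),\dots,x_k(\pi_{\le t})\big),$$
which gives the assertion for $t+1$. By (i), $g$ again survives from $b$.

By (C3), the certificate labels along $\pi$ satisfy $\psi$ at position $b$. These labels are correct on propositions. By the induction hypothesis, each block of $\psi$ is true wherever a label contains it. Since blocks occur positively, $\psi$ holds at position $b$ of $\pi$. ∎

We can now build the automata. As in [FMP08], the first one checks the placement of $\bot$. It is a deterministic tree automaton $\mathcal A_1$, with trivial acceptance condition, for (C1) and (C2). Its state records the last direction and whether the current node must be labeled $\bot$. It has exponential size, and its transitions are computed by Lemma 2.

For (C3), consider a Büchi word automaton that reads the labels and directions of a branch and rejects on seeing $\bot$. It guesses a time $b$ and a goal $\flat\psi$ of a block in $\ell_b$. It then checks that the goal survives from $b$, while running the automaton for $\neg\psi$. It has $2^{O(|\varphi|)}$ states. We determinize it, complement it, and run the result on all branches. This gives a deterministic parity tree automaton $\mathcal A_2$ with doubly exponentially many states and exponentially many priorities.

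The product of $\mathcal A_1$ and $\mathcal A_2$ accepts exactly the certificates, and its emptiness is decidable in doubly exponential time by Proposition 2. If $\varphi$ is satisfiable, the product is nonempty by Lemma 3. If the product is nonempty, it accepts a regular tree, and $\varphi$ has a finite model by Lemma 5.

For the lower bound, take one agent. The CTL\* quantifiers $\mathsf E\psi$ and $\mathsf A\psi$ become $\exists y\,(y)\psi$ and $\forall x\,(x)\psi$, and CTL\* satisfiability is 2EXPTIME-hard [VS85]. We have proved the main result.

**Theorem 1.** *Satisfiability for SL[CG], with or without names, is 2EXPTIME-complete. Every satisfiable formula has a model with finitely many states and actions.*

The witnesses constructed in Lemma 5 are behavioral. Hence, despite Example 1, requiring behavioral witnesses does not change which formulas are satisfiable.

## 6. Satisfiability Beyond Conjunctions

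In this section, we show that conjunction cannot be replaced by another connective. Call a Boolean function a *cube* if its set of satisfying tuples is a product of subsets of $\{0,1\}$. The monotone cubes are the constants and the conjunctions of some of the arguments.

**Theorem 2.** *Let $B$ be a Boolean function that is not a cube. Satisfiability and finite satisfiability are undecidable for conjunctions of one-goal blocks and formulas $\wp\,B(g_1,\dots,g_n)$, already with three agents, no names, and no nested blocks.*

*Proof.* A set of tuples that is closed under mixing coordinates is a product. Hence there are tuples $a,b$ satisfying $B$ and a tuple $c$ falsifying it, with $c_i\in\{a_i,b_i\}$ for all $i$.

Define $B'(p,q)$ by substituting for each argument $i$ of $B$ as follows. If $a_i=b_i$, use this constant. Otherwise, use a literal that takes the value $a_i$ when its variable is false. Its variable is $p$ if $c_i=a_i$, and $q$ if $c_i=b_i$. Then $B'(0,0)=B'(1,1)=1$ and $B'(0,1)=0$, so $B'(p,q)\wedge B'(q,p)$ is equivalent to $p\leftrightarrow q$.

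For a proposition $p$, write $p(x,y,z)$ for the goal $(x,y,z)\mathsf Xp$. Its negation and the two constants are goals as well. Since $\forall$ distributes over $\wedge$, we can express any universally quantified equivalence between two goals of this form.

An instance of the tiling problem is a finite set $T$ with relations $R_h,R_v\subseteq T^2$ of allowed horizontal and vertical neighbors. It is undecidable whether it admits a tiling of $\mathbb N^2$ [Ber66], and whether it admits a periodic one [GK72].

We use propositions $s,s^h,s^v$, and $t,t^h,t^v$ for $t\in T$. Our formula is the conjunction of the following:

- the universal closures of
$$t(x,y,z)\leftrightarrow t(x,y,y),\qquad t^h(x,y,z)\leftrightarrow t(z,y,y),\qquad t^v(x,y,z)\leftrightarrow t(x,z,z),$$
$$s^h(x,y,z)\leftrightarrow s(x,z,z),\qquad s^v(x,y,z)\leftrightarrow s(y,z,z);$$
- the block $\forall x\exists z\ s(x,z,z)$;
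- the block $\forall x\forall y\forall z\,(x,y,z)\mathsf X\gamma$, where $\gamma$ says that exactly one $t\in T$ holds and that
$$\Big(s^h\to\bigvee_{(t_1,t_2)\in R_h}t_1\wedge t_2^h\Big)\ \wedge\ \Big(s^v\to\bigvee_{(t_1,t_2)\in R_v}t_1\wedge t_2^v\Big).$$

In a model, choose actions $a_0,a_1,\dots$ such that $s(a_i,a_{i+1},a_{i+1})$ holds at the initial state. Place at $(i,j)$ the unique $t$ with $t(a_i,a_j,a_j)$. The formula $\gamma$, applied to the decisions $(a_i,a_j,a_{i+1})$ and $(a_i,a_j,a_{j+1})$, shows that this is a tiling. If the model is finite, the sequence can be chosen periodic, and then so is the tiling.

Conversely, let $\kappa:\mathbb N^2\to T$ be a tiling. Take $Ac=\mathbb N$, an initial state, and one sink for each set of propositions. Send the decision $(i,j,l)$ to the sink that carries $\kappa(i,j)$, $\kappa(l,j)^h$, and $\kappa(i,l)^v$, together with $s$ if $j=i+1$, $s^h$ if $l=i+1$, and $s^v$ if $l=j+1$. This is a model. For a periodic tiling, computing modulo a common period gives a finite model. ∎

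Taking $B$ to be binary disjunction shows that SL[DG] is undecidable. A disjunctive block of this kind is the negation of a conjunctive one, so the same holds for the closure of SL[CG] under negation. Combining the two theorems gives the following.

**Corollary 1.** *Let blocks, occurring positively, consist of one goal or of goals combined by a connective from a fixed finite set of monotone Boolean functions. Satisfiability is 2EXPTIME-complete if each of these functions is a conjunction or a constant, and it is undecidable otherwise.*

## 7. Notes on Conjunctive-Goal Model Checking

In Example 1, a conjunction of goals behaves like a disjunction because of the way the game is built. In model checking the game is part of the input, and this device can be used systematically.

Model checking for Boolean goals is not elementary [BGM15]. For completeness, we give a short reduction from the monadic second-order theory of $(\mathbb N,\le)$, which is not elementary [Mey75].

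Take three agents with actions $0$ and $1$, states $q_0$ and $q_1$, and sinks $e_0$ and $e_1$, each state being labeled by its own name. From the initial state $q_0$, the game moves to $q_1$ if agent 1 plays $1$. Otherwise it moves to $e_0$ if agent 2 plays $1$, and stays in $q_0$ if not. From $q_1$ it moves to $e_a$, where $a$ is the action of agent 3.

A strategy $z$ codes the least number $n$ with $z(q_0^{n+1})=1$, if there is one. A strategy $x$ codes the set $\{n\mid x(q_0^{n+1}q_1)=1\}$. The goal $(z,z,z)\mathsf Fq_1$ says that $z$ codes a number. For such strategies, $(z,z',z)\mathsf Fq_1$ expresses $z\le z'$, and $(z,z,x)\mathsf Fe_1$ expresses $z\in x$.

Given a monadic sentence, we relativize its first-order quantifiers, pass to prenex form, and push negations into the goals. We obtain a formula $\wp\,B(\flat_1\psi_1,\dots,\flat_n\psi_n)$, with $B$ monotone, that holds in this game iff the sentence is true.

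To remove $B$, add $n+1$ agents, a new initial state, and sinks $\mathit{win}$ and $\mathit{lose}$. The new agents matter only in the new initial state. There the game moves to $\mathit{lose}$ if the actions of the first $n$ of them falsify $B$. Otherwise it moves to $q_0$ if the last one plays $1$, and to $\mathit{win}$ if not. Consider the block
$$\wp\ \exists z_1\cdots\exists z_n\ \bigwedge_{i=1}^n\,(\flat_i,z_1,\dots,z_n,z_i)\ \mathsf X\big(\mathit{win}\vee(q_0\wedge\psi_i)\big).$$

Fix strategies for the variables of $\wp$. Every goal that enters $q_0$ does so with the same history, so these strategies cannot see the first actions of $z_1,\dots,z_n$. Suitable $z_1,\dots,z_n$ therefore exist iff some set of goals that are true from $q_0$ satisfies $B$. As $B$ is monotone, this holds iff $B$ is true of the goals. Thus the block holds in the new game iff the original sentence is true. The construction takes exponential time, which yields our last result.

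**Theorem 3.** *Under the standard semantics, model checking of SL[CG] on finite game structures is not elementary, even for a single block.*

In particular, the 2EXPTIME model-checking bound obtained in [MMS13] through behavioral witnesses does not carry over to the semantics of Section 2.
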